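\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{que}[teo]{Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{Meromorphic functions sharing five pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czubiak and Gundersen showed that two meromorphic functions sharing six pairs of values are M\"obius transformations of one another. For five pairs, essentially one other example is known. We prove that there are no more, answering a question of Steinmetz and Gundersen, and we extend the classification to five pairs of small functions. We do so by (1) constructing an algebraic relation between the two functions; (2) showing that it defines an \'etale correspondence between punctured spheres; (3) bounding its degree with the help of Margulis's commensurator theorem.
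\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the five-pair problem in the uniqueness theory of meromorphic functions. Two non-constant meromorphic functions $f$ and $g$ on $\CC$ {\it share the pair} $(a,b)\in\PP^1(\CC)^2$ if $f^{-1}(a)=g^{-1}(b)$ as sets. Whenever we speak of several pairs $(a_i,b_i)$, it is understood, as usual, that the $a_i$ are distinct and that the $b_i$ are distinct.

The basic example is due to Gundersen \cite{G79}. Put
\begin{align*}
f_0(u)=\frac{u+1}{(u-1)^2},\qquad g_0(u)=\frac{(u+1)^2}{8(u-1)}.
\end{align*}
At $u=-1,\ 1,\ 3,\ -3,\ \pm\sqrt{-3}$, respectively, the map $(f_0,g_0)$ takes the values
\begin{align}\label{pairs}
(0,0),\quad(\infty,\infty),\quad(1,1),\quad(-\tfrac18,-\tfrac18),\quad(-\tfrac12,\tfrac14).
\end{align}
The only other points at which $f_0$ equals one of the first entries, or $g_0$ one of the second, are $u=0$ and $u=\infty$. Hence $f_0(e^z)$ and $g_0(e^z)$ share the five pairs \eqref{pairs}. (The fifth was noticed by Reinders \cite{Re}.) The problem asks whether this example is unique. It appears as Question 3.10 in Gundersen's list \cite{G15}; see also Steinmetz \cite{St16,St24}.

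\begin{que}[Steinmetz, Gundersen]\label{question}
Suppose that $f$ and $g$ share five pairs, and that $g$ is not a M\"obius transformation of $f$. Are $f$ and $g$ obtained from $f_0(e^z)$ and $g_0(e^z)$ by M\"obius transformations and an entire change of variable?
\end{que}

With one more pair, the situation is well understood.

\begin{teo}[\cite{CG}]
If $f$ and $g$ share six pairs, then $g$ is a M\"obius transformation of $f$.
\end{teo}

We answer Question \ref{question} in the affirmative, with no hypothesis on multiplicities or growth.

\begin{teo}\label{thm:const}
Let $f$ and $g$ be non-constant meromorphic functions on $\CC$ sharing five pairs. Then one of the following holds.
\begin{itemize}
\item[(i)] There exists $\sigma\in\PGL_2(\CC)$ such that $g=\sigma(f)$.
\item[(ii)] There exist $\sigma,\tau\in\PGL_2(\CC)$ and a non-constant entire function $h$ such that $f=\sigma(f_0(e^h))$ and $g=\tau(g_0(e^h))$. The five pairs are the images of \eqref{pairs} under $(\sigma,\tau)$.
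\end{itemize}
\end{teo}

\subsection{Small functions}

Our method also allows the pairs to move. Let
\begin{align*}
T(r)=\max\{T(r,f),T(r,g)\}.
\end{align*}
A meromorphic function, or a discrete subset of $\CC$, is {\it small} if its characteristic, or its counting function, is $o(T(r))$ outside an exceptional set of radii (see Section \ref{small}). The small functions form a field $\cS$. For $a,b\in\PP^1(\cS)$ with $a\not\equiv f$ and $b\not\equiv g$, we say that $f$ and $g$ {\it almost share} $(a,b)$ if
\begin{align*}
f(z)=a(z)\iff g(z)=b(z)
\end{align*}
for all $z$ outside a small set.

\begin{teo}\label{thm:small}
Let $f$ and $g$ be non-constant meromorphic functions on $\CC$ almost sharing five pairs $(a_i,b_i)\in\PP^1(\cS)^2$. Then one of the following holds.
\begin{itemize}
\item[(i)] There exists $\sigma\in\PGL_2(\cS)$ such that $g=\sigma(f)$, and $b_i=\sigma(a_i)$ for at least three $i$.
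\item[(ii)] There exist $\sigma,\tau\in\PGL_2(\cS)$ and a meromorphic function $u$, whose zeros and poles form a small set, such that $f=\sigma(f_0(u))$ and $g=\tau(g_0(u))$. The five pairs are the images of \eqref{pairs} under $(\sigma,\tau)$.
\end{itemize}
\end{teo}

\begin{cor}\label{cor}
Alternative {\rm (i)} of Theorem \ref{thm:small} holds if four of the $a_i$ have a non-constant cross-ratio. It also holds if two of the pairs are shared with equal multiplicities outside a small set.
\end{cor}

We deduce these results from a statement about algebraic curves. Given two functions $x$ and $y$ on a curve and five pairs $(a_i,b_i)$, we call a point {\it unmatched} if, for some $i$, exactly one of the equations $x=a_i$ and $y=b_i$ holds there.

\begin{teo}\label{thm:curves}
Let $C$ be a smooth connected projective curve of genus $g_C$ over an algebraically closed field $k$ of characteristic zero. Let $x$ and $y$ be non-constant functions generating $k(C)$, and let $U$ be the set of unmatched points for five pairs $(a_i,b_i)\in\PP^1(k)^2$. If $2g_C-2+|U|\leq 0$, then one of the following holds.
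\begin{itemize}
\item[(i)] There exists $\sigma\in\PGL_2(k)$ such that $y=\sigma(x)$, and $b_i=\sigma(a_i)$ for at least three $i$.
\item[(ii)] There exist $\sigma,\tau\in\PGL_2(k)$ and a generator $u$ of $k(C)$ such that $x=\sigma(f_0(u))$ and $y=\tau(g_0(u))$. The five pairs are the images of \eqref{pairs} under $(\sigma,\tau)$.
\end{itemize}
\end{teo}

The argument runs as follows. In Section \ref{construction}, we show that algebraically independent $f$ and $g$ would satisfy a first order differential system over $\cS$. Its solutions can pass through each point $(a_i,b_i)$ in at most five directions, and this lets us build a polynomial in $f$ and $g$ with too many zeros. In Section \ref{tocurves}, we check that the resulting curve satisfies the hypothesis of Theorem \ref{thm:curves}. Outside case (i), such a curve is an \'etale correspondence between two spheres with five punctures. Section \ref{hyperbolic} restricts the ramification of these correspondences, and Section \ref{degrees} combines the restrictions with the genus formula.

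\subsection{Literature review}

Nevanlinna \cite{Ne} proved that five shared values, that is, pairs with $a_i=b_i$, force $f=g$. Li and Qiao \cite{LQ} extended this to small functions. Reinders \cite{Re} obtained Theorem \ref{thm:const} when four of the pairs are shared values. Steinmetz \cite{St16} obtained it under an additional condition on one pair, and Gundersen, Steinmetz and Tohge \cite{GST} treated the case in which two pairs are shared with multiplicities. The closest work is that of Steinmetz \cite{St24}, who studied the problem through algebraic curves and reduced the case of one pair shared with multiplicities to a search among curves of low degree. For pairs of small functions, see Li and Yang \cite{LY} and, for results with conditions on multiplicities, Quang and Anh \cite{QA}. The recent preprints \cite{LWY,AD} concern the different problem of four shared values, and we make no use of them.

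Several of our tools have precedents. For constant pairs, interpolating polynomials like those of Section \ref{five}, and auxiliary functions modelled on that of Mues \cite{Mu}, come from the earlier work on shared pairs \cite{CG,St16,GST,St24}. The use of Margulis's theorem to study correspondences between hyperbolic curves follows Mochizuki \cite{Mo}.

\section{Generalities}

\subsection{Small functions and small sets}\label{small}

We use the notation and basic results of Nevanlinna theory \cite{Ha}. A set of radii is {\it negligible} if it has finite measure near infinity with respect to $d\log\log r$. This includes the sets of finite Lebesgue measure. We write $S(r)$ for any quantity that is $o(T(r))$ outside a negligible set. If, for every $\varepsilon>0$, a quantity is at most $\varepsilon T(r)$ outside a negligible set, then a diagonal argument shows that it is at most $S(r)$.

For a discrete set $E\subset\CC$, we denote by $N(r,E)$ its integrated counting function, without multiplicities. The set is {\it small} if $N(r,E)=S(r)$, and {\it almost all} will mean all outside a small set. A meromorphic function $s$ is {\it small} if $T(r,s)=S(r)$. The field $\cS$ of small functions is stable under differentiation, and it contains every meromorphic function that is algebraic over it. The zeros and poles of a non-zero element of $\cS$ form a small set.

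\subsection{Absolute values}

Let $r>1$ and let $h$ be meromorphic. For $|z|<r$, we put $|h|_z=e^{-\ord_zh}$, and we give $z$ the mass $\log(r/|z|)$, or $\log r$ if $z=0$. For $|z|=r$, we put $|h|_z=|h(z)|$, and we give the circle its uniform probability measure. We write $\int$ for the resulting integral, we drop the subscript $z$, and we put $\br h=\max\{1,|h|\}$. The definition of the characteristic and Jensen's formula become
\begin{align*}
T(r,h)=\int\log\br h,\qquad \int\log|h|=O(1)\quad(h\not\equiv0).
\end{align*}

We write $A\ll B$ if $A\leq B\br{s_1}\cdots\br{s_l}$ for some fixed $s_1,\ldots,s_l\in\cS$. Taking one of the $s_j$ to be constant accounts for a constant factor on the circle. A polynomial $R\in\cS[X,Y]$ has {\it bidegree} $(m,n)$ if its degrees in $X$ and $Y$ are at most $m$ and $n$. We then put
\begin{align*}
\|R\|=\frac{|R(f,g)|}{\br f^m\br g^n}\ll1.
\end{align*}

\begin{lem}\label{liouville}
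Let $R$ have bidegree $(m,n)$, with $R(f,g)\not\equiv0$. Let $\psi:\CC\to\ZZ_{\geq0}$ be bounded, with discrete support, and suppose that $\ord_zR(f,g)\geq\psi(z)$ for almost all $z$ in this support.
\begin{itemize}
\item[(i)] We have $\int\psi\leq(m+n)T(r)+S(r)$.
\item[(ii)] If $\int\psi\geq(m+n)T(r)-S(r)$, then $\int\bigl|\log\|R\|+\psi\bigr|=S(r)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $w=\log\|R\|+\psi$. The hypotheses and $\|R\|\ll1$ give $\int\max\{w,0\}=S(r)$. Jensen's formula gives
\begin{align*}
\int w=\int\psi-mT(r,f)-nT(r,g)+O(1)\geq\int\psi-(m+n)T(r)+O(1).
\end{align*}
Both claims follow.
\end{proof}

\subsection{The second main theorem}

We need the following result, in which all characteristics and counting functions are divided by the degree of the covering.

\begin{teo}[Yamanoi {\cite[Theorem 1]{Ya}}]
Let $B\to\CC$ be a finite branched covering, with ramification counting function $N_{\rm ram}(r)$. Let $h,w_1,\ldots,w_q$ be distinct meromorphic functions on $B$, with $h$ non-constant. For every $\varepsilon>0$, there is a constant $c$ such that, outside a negligible set,
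\begin{align*}
(q-2-\varepsilon)T(r,h)\leq\sum_{j}N(r,\{h=w_j\})+c\Bigl(\sum_{j}T(r,w_j)+N_{\rm ram}(r)\Bigr)+o(T(r,h)).
\end{align*}
\end{teo}

Let $\Pi\in\cS[X]$ be monic and squarefree, with $\Pi(f)\not\equiv0$. Its roots are meromorphic, with characteristic $S(r)$, on a finite covering branched over a small set. Therefore,
\begin{align}\label{smt}
(\deg\Pi-2)\,T(r,f)\leq N(r,\{\Pi(f)=0\})+S(r).
\end{align}
The same holds with $g$ in place of $f$.

\subsection{Five points on $\PP^1\times\PP^1$}\label{five}

Let $(a_i,b_i)$ be five pairs with finite entries in a field of characteristic zero. We put
\begin{align*}
P(X)=\prod_i(X-a_i),\qquad Q(Y)=\prod_i(Y-b_i).
\end{align*}
By linear algebra, there are non-zero polynomials $L_1$ and $L_2$, of bidegrees $(2,1)$ and $(1,2)$, vanishing at the five pairs. We fix such a choice, and we denote by $\ell_{1,i}$ and $\ell_{2,i}$ their linear parts at $(a_i,b_i)$. The pairs are in {\it special position} if a non-zero polynomial of bidegree $(1,1)$ vanishes at four of them, and in {\it general position} otherwise. These notions are unchanged by field extensions.

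\begin{lem}\label{transverse}
In general position, $\ell_{1,i}$ and $\ell_{2,i}$ are linearly independent for every $i$.
\end{lem}

\begin{proof}
Regard $L_1$ and $L_2$ as curves on $\PP^1\times\PP^1$. Each horizontal or vertical line contains at most one of the five points. A common component of type $(0,1)$ or $(1,0)$ would make $L_1$ or $L_2$ a union of three such lines, which is impossible. A common component of type $(1,1)$ would contain four of the points. Hence the curves meet properly. Their intersection number is five, so they meet transversally at each of the five points.
\end{proof}

\section{The main construction}\label{construction}

In this section and the next, $f$, $g$ and the $(a_i,b_i)$ are as in Theorem \ref{thm:small}. After constant M\"obius transformations, we may assume that $a_i,b_i\in\cS$. We use the notation of Section \ref{five} over the field $\cS$.

Let $Z_i$ be the set of $z$ with $f(z)=a_i(z)$ and $g(z)=b_i(z)$, from which we remove the poles of all the $a_j$ and $b_j$ and the zeros of the differences $a_j-a_l$ and $b_j-b_l$. Let $\chi_i$ be the indicator function of $Z_i$, and put $\chi=\sum_i\chi_i$. Applying \eqref{smt} to $P(f)$ and to $Q(g)$, we obtain
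\begin{align}\label{three}
\int\chi\geq3T(r)-S(r).
\end{align}
Since $\int\chi_i\leq T(r,f)+S(r)$, it follows that $f$ is not small. Likewise, $g$ is not small.

\begin{prop}\label{dependent}
The functions $f$ and $g$ are algebraically dependent over $\cS$.
\end{prop}

For the rest of the section, we suppose that they are independent. In particular, $R(f,g)\not\equiv0$ for every non-zero $R\in\cS[X,Y]$. We will reach a contradiction after three lemmas.

\begin{lem}\label{genpos}
The five pairs are in general position.
\end{lem}

\begin{proof}
Suppose that a non-zero polynomial of bidegree $(1,1)$ vanishes at the first four. Lemma \ref{liouville} (i) gives $\int(\chi-\chi_5)\leq2T(r)+S(r)$. Together with \eqref{three}, this yields
\begin{align*}
\int(\chi+\chi_5)\geq4T(r)-S(r).
\end{align*}
Vanishing at the first four pairs, and to order two at the fifth, imposes seven linear conditions on the nine coefficients of a polynomial of bidegree $(2,2)$. Let $R_1$ and $R_2$ be solutions that are linearly independent over $\cS$. By Lemma \ref{liouville} (ii), with $\psi=\chi+\chi_5$, the function $s=R_1(f,g)/R_2(f,g)$ is small. Then $R_1-sR_2$ is a non-zero polynomial over $\cS$ vanishing at $(f,g)$, which is a contradiction.
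\end{proof}

Lemma \ref{liouville} (ii) and \eqref{three} also give
\begin{align}\label{Lsharp}
\int\bigl|\log\|L_j\|+\chi\bigr|=S(r)\qquad(j=1,2).
\end{align}
In particular, $L_1(f,g)$ and $L_2(f,g)$ have simple zeros at almost all points of each $Z_i$.

We now derive the differential system. Let $P_X$ denote the derivative of $P$ with respect to $X$, and put
\begin{align*}
\lambda_i=\frac{(f-a_i)'}{f-a_i},\qquad\Theta=\sum_i\frac{\lambda_i}{P_X(a_i)}=\frac{f'-J(f)}{P(f)}.
\end{align*}
Here $J\in\cS[X]$ is the polynomial of degree at most four with $J(a_i)=a_i'$, and the last equality is a partial fraction expansion. Division by $P$ gives $L_1J=MP+R_0$, with $M$ of bidegree $(1,1)$ and $R_0$ of bidegree $(4,1)$. We define
\begin{align}\label{Fdef}
F=L_1(f,g)\,\Theta+M(f,g)=\frac{L_1(f,g)f'-R_0(f,g)}{P(f)}.
\end{align}
We define $G$ in the same way, exchanging $(f,a_i,L_1)$ with $(g,b_i,L_2)$.

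\begin{lem}\label{system}
There exist $\varphi_1,\varphi_2\in\cS$ such that
\begin{align*}
F\,L_1(f,g)=\varphi_1L_2(f,g),\qquad G\,L_2(f,g)=\varphi_2L_1(f,g).
\end{align*}
\end{lem}

\begin{proof}
By symmetry, it suffices to treat the function $\varphi_1$ defined by the first equation. We have
\begin{align*}
|\varphi_1|=\frac{|F|\br f}{\br g}\cdot\frac{\|L_1\|}{\|L_2\|}.
\end{align*}
In view of \eqref{Lsharp}, we need only prove that
\begin{align}\label{Fgoal}
\int\log^+\frac{|F|\br f}{\br g}=S(r).
\end{align}

Put $\Lambda=\max_i\br{\lambda_i}$, so that $|f'|\ll\Lambda\br f$. Where $|f|>\br2\prod_i\br{a_i}$, we have $\br f^5\ll|P(f)|$, and the second expression in \eqref{Fdef} gives
\begin{align}\label{large}
\frac{|F|\br f}{\br g}\ll\max\Bigl\{1,\frac{\Lambda}{\br f}\Bigr\}.
\end{align}
Elsewhere $\br f\ll1$, and the first expression gives $|F|\ll\Lambda\br g$. Thus $|F|\br f/\br g\ll\Lambda$ everywhere. By the lemma on the logarithmic derivative, the circle contributes $S(r)$ to \eqref{Fgoal}. Since the $\lambda_i$ have at most simple poles, we have $\Lambda\leq e$ in the disc, and so any small set also contributes $S(r)$.

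Almost all points $z$ of the disc are of one of the following three kinds.
\begin{itemize}
\item The function $f$ has a pole at $z$ and the $a_i$ do not. Then \eqref{large} applies, and $\Lambda\leq e\leq\br f$.
\item Every $f-a_i$ is finite and non-zero at $z$. Then $\Lambda=1$.
\item The point $z$ lies in some $Z_i$, and the coefficients of $L_1$ and $M$ are holomorphic there. Then the zero of $L_1(f,g)$ cancels the pole of $\Theta$, so $|F|\leq1=\br f=\br g$.
\end{itemize}
In each case $|F|\br f/\br g\ll1$. This proves \eqref{Fgoal}.
\end{proof}

\begin{lem}\label{directions}
For each $i$, there is a non-zero homogeneous quintic $\Phi_i\in\cS[X,Y]$ such that $\Phi_i(f-a_i,g-b_i)$ vanishes to order at least six at almost all points of $Z_i$.
\end{lem}

\begin{proof}
Write $\ell_1$ and $\ell_2$ for $\ell_{1,i}$ and $\ell_{2,i}$. Let $z\in Z_i$ be a point at which all the small functions introduced so far are holomorphic, and at which both $L_j(f,g)$ have simple zeros. This holds for almost all $z\in Z_i$. Put $\xi=(f-a_i)'(z)$ and $\eta=(g-b_i)'(z)$. Evaluating coefficients at $z$, we find that the derivative of $L_j(f,g)$ at $z$ is $\ell_j(\xi,\eta)$, which is therefore non-zero.

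Suppose that $\xi\eta\neq0$. Then $\Theta$ has residue $1/P_X(a_i)$ at $z$, and so
\begin{align*}
F(z)=\frac{\ell_1(\xi,\eta)}{P_X(a_i)}+M(a_i,b_i).
\end{align*}
The first equation of Lemma \ref{system} now gives $\ell_1(\xi,\eta)^2=m_1(\xi,\eta)$, where
\begin{align*}
m_1=P_X(a_i)\bigl(\varphi_1\ell_2-M(a_i,b_i)\ell_1\bigr)
\end{align*}
is a linear form over $\cS$ that does not depend on $z$. In the same way, $\ell_2(\xi,\eta)^2=m_2(\xi,\eta)$ for a linear form $m_2$ over $\cS$. Hence the cubic form $\Psi=\ell_1^2m_2-\ell_2^2m_1$ vanishes at $(\xi,\eta)$.

If $\Psi\neq0$, we take $\Phi_i=XY\Psi$. Suppose that $\Psi=0$. By Lemmas \ref{transverse} and \ref{genpos}, $\ell_1$ and $\ell_2$ are coprime, so $\ell_1^2$ divides $m_1$, and $m_1=0$. As $\ell_1(\xi,\eta)\neq0$, the case $\xi\eta\neq0$ then never occurs, and we take $\Phi_i=X^4Y$. In either case, $\Phi_i(\xi,\eta)=0$ for every $z$ under consideration. This number is the Taylor coefficient of order five of $\Phi_i(f-a_i,g-b_i)$ at $z$, and the lower coefficients vanish.
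\end{proof}

\begin{proof}[Proof of Proposition \ref{dependent}]
Let $\mathfrak m=(X,Y)\subset\cS[X,Y]$, and consider the homogeneous ideals
\begin{align*}
\mathfrak a_i=\mathfrak m\cdot\bigl((\Phi_i)+\mathfrak m^6\bigr)^3.
\end{align*}
The ideal $\mathfrak a_i$ is zero in degrees at most $15$ and contains every form of degree at least $19$. In degrees $16$, $17$ and $18$, it consists of the multiples of $\Phi_i^3$, $\Phi_i^2$ and $\Phi_i$, respectively. Its codimension is therefore
\begin{align*}
136+15+10+5=166.
\end{align*}
Since $5\cdot166=830<29^2$, there is a non-zero $R\in\cS[X,Y]$ of bidegree $(28,28)$ such that $R(a_i+X,b_i+Y)\in\mathfrak a_i$ for all $i$.

By Lemma \ref{directions}, $R(f,g)$ vanishes to order at least $19$ at almost all points of each $Z_i$. From \eqref{three} and Lemma \ref{liouville} (i), we obtain
\begin{align*}
57\,T(r)\leq19\int\chi+S(r)\leq56\,T(r)+S(r),
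\end{align*}
which is the desired contradiction.
\end{proof}

\section{From meromorphic functions to algebraic curves}\label{tocurves}

By Proposition \ref{dependent}, $K=\cS(f,g)$ is a function field of one variable over $\cS$, and $\cS$ is algebraically closed in $K$. Let $k$ be an algebraic closure of $\cS$, and let $C$ be the smooth projective curve over $k$ with function field $k\otimes_\cS K$. We write $x$ and $y$ for $f$ and $g$ regarded as functions on $C$. They are non-constant because $f$ and $g$ are not small. Let $U\subset C$ be the set of unmatched points. It is finite and stable under ${\rm Gal}(k/\cS)$.

\begin{prop}\label{euler}
We have $2g_C-2+|U|\leq0$.
\end{prop}

\begin{proof}
Let $d=\deg x$. Choose a non-empty finite Galois-stable set $W\subset\PP^1(k)$ containing $x(U)$ and the branch values of $x$, and put $V=x^{-1}(W)\setminus U$. The Riemann--Hurwitz formula gives
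\begin{align}\label{RH}
|V|=d\,(|W|-2)-(2g_C-2+|U|).
\end{align}
After general constant M\"obius transformations, the $a_i$ and $b_i$ are still finite, and $x$ and $y$ are finite on $x^{-1}(W)$. Let $\Pi\in\cS[X]$ be the monic squarefree polynomial with roots $W$, and let $E\subset\CC$ be the zero set of $\Pi(f)$.

Let $\cO\subset K$ be the ring of functions that are regular on $x^{-1}(W)$. We claim that each element of $\cO$ is holomorphic at almost all points of $E$. Indeed, it satisfies a monic equation whose coefficients are rational functions of $f$ over $\cS$, with a common denominator $D(f)$ such that $D$ is coprime to $\Pi$. At almost all points of $E$, the function $f$ is finite and, by a B\'ezout identity for $D$ and $\Pi$, the function $D(f)$ is non-zero. The claim follows.

By the Chinese remainder theorem, we can choose $\pi\in\cO$ with a simple zero at each point of $x^{-1}(W)$, and $\theta\in\cO$ equal to $0$ on $U$ and to $1$ on $V$. The functions
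\begin{align*}
\frac{\pi^d}{\Pi(f)},\qquad\frac{\theta(1-\theta)}{\pi},\qquad\frac{(1-\theta)P(f)Q(g)}{\pi}
\end{align*}
belong to $\cO$. Hence, for almost all $z\in E$, we have $\pi(z)=0$ and $\theta(z)\in\{0,1\}$, and $\theta(z)=0$ implies that $P(f)Q(g)$ vanishes at $z$. By the sharing hypothesis, almost all $z\in E$ with $\theta(z)=0$ are then common zeros of $\theta$, $f-a_i$ and $g-b_i$ for some $i$. However, these three functions generate the unit ideal of $\cO$, because no point of $U$ maps to $(a_i,b_i)$. By the claim, their common zeros in $E$ form a small set. Thus $\theta(z)=1$ for almost all $z\in E$.

Now fix $m\geq1$ and put $n=\lceil(m|V|+g_C)/d\rceil$. By Riemann--Roch over $\cS$, there is a non-zero $h\in K$ with
\begin{align*}
\dv h\geq mV-n\,x^*(\infty).
\end{align*}
The $j$-th coefficient of the characteristic polynomial of $h$ over $\cS(f)$ is a polynomial in $f$ of degree at most $jn$. Therefore, $|h|\ll\br f^n$. Since $\theta^mh/\pi^m\in\cO$, the function $h$ vanishes to order at least $m$ at almost all points of $E$. Using \eqref{smt}, we find that
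\begin{align*}
m(|W|-2)T(r,f)\leq mN(r,E)+S(r)\leq T(r,h)+S(r)\leq nT(r,f)+S(r).
\end{align*}
As $f$ is not small, $m(|W|-2)\leq n$. Letting $m\to\infty$ gives $d(|W|-2)\leq|V|$, and we conclude by \eqref{RH}.
\end{proof}

\section{Ingredients from hyperbolic geometry}\label{hyperbolic}

\subsection{\'Etale correspondences}\label{etale}

This section is independent of the preceding ones. Let $C$ be a compact Riemann surface, and let $x$ and $y$ be non-constant functions generating $\CC(C)$. Let $Y_1$ and $Y_2$ be the complements of the sets $\{a_1,\ldots,a_5\}$ and $\{b_1,\ldots,b_5\}$ in $\PP^1(\CC)$. We assume that
\begin{align*}
x^{-1}(Y_1)=y^{-1}(Y_2)=:C^\circ,
\end{align*}
and that $x$ and $y$ are unramified on $C^\circ$. We write $\Sigma_i$ for the set of points of $C$ lying over $(a_i,b_i)$. A point has {\it type} $(p,q)$ if $x$ and $y$ have ramification indices $p$ and $q$ there. The points of $\Sigma_i$ correspond bijectively to the branches at $(a_i,b_i)$ of the image of $C$ in $\PP^1\times\PP^1$.

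\begin{lem}\label{tangents}
Distinct points of $\Sigma_i$ of type $(1,1)$ give branches with distinct tangents.
\end{lem}

\begin{proof}
At a puncture of a hyperbolic Riemann surface, there is a local coordinate $\zeta$ in which the hyperbolic metric is $|d\zeta|/(|\zeta|\log(1/|\zeta|))$. It is unique up to a constant factor of modulus one. Choose such coordinates $\zeta_1$ at $a_i$ for $Y_1$, and $\zeta_2$ at $b_i$ for $Y_2$.

The coverings $x:C^\circ\to Y_1$ and $y:C^\circ\to Y_2$ are local isometries. At a point of $\Sigma_i$ of type $(1,1)$, both $\zeta_1\circ x$ and $\zeta_2\circ y$ are therefore coordinates of this kind for $C^\circ$. The corresponding branch thus has an equation $\zeta_2=c\,\zeta_1$ with $c$ constant, and so it is determined by its tangent.
\end{proof}

\subsection{Commensurators}

We use the following case of Margulis's arithmeticity criterion \cite[Chapter IX]{Ma}, combined with the description of non-cocompact arithmetic Fuchsian groups \cite[Section 8.2]{MR}.

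\begin{teo}[Margulis]\label{margulis}
Let $\Gamma\subset\PSL_2(\RR)$ be a non-cocompact lattice that has infinite index in its commensurator. Then a conjugate of $\Gamma$ is commensurable with $\PSL_2(\ZZ)$.
\end{teo}

\begin{lem}\label{squares}
If $\Sigma_i$ contains points of types $(p,q)$ and $(p',q')$, then $\rho=pq'/(p'q)$ is the square of a rational number.
\end{lem}

\begin{proof}
We may assume that $\rho\neq1$. Write $C^\circ=\Gamma\backslash\HH$. Then $Y_j=\Gamma_j\backslash\HH$ for lattices $\Gamma_1$ and $\Gamma_2$ containing $\Gamma$ with finite index. Each $\Gamma_j$ is generated by parabolic elements, because $Y_j$ is a punctured sphere. The group $\Gamma^*$ generated by $\Gamma_1$ and $\Gamma_2$ lies in the commensurator of $\Gamma$.

Lift the two points to cusps $s$ and $s'$ of $\Gamma$. Both points lie over $a_i$ and over $b_i$, so there are $\gamma_j\in\Gamma_j$ with $\gamma_js=s'$. Put $\gamma=\gamma_2^{-1}\gamma_1$, which fixes $s$. Choose a coordinate $w$ on $\HH$ with $s=\infty$, and let the stabilizer of $s$ in $\Gamma_j$ be generated by $t_j:w\mapsto w+c_j$, where $c_j>0$. The positive generators of the stabilizers of $s$ and $s'$ in $\Gamma$ are
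\begin{align*}
t_1^p=t_2^q\qquad\text{and}\qquad\gamma_1t_1^{p'}\gamma_1^{-1}=\gamma_2t_2^{q'}\gamma_2^{-1}.
\end{align*}
The first equation gives $pc_1=qc_2$. The second shows that $\gamma$ has multiplier $q'c_2/(p'c_1)=\rho$, that is, $\gamma(w)=\rho w+c$ for some $c\in\RR$.

Conjugating $t_1$ by powers of $\gamma$ yields arbitrarily small translations. Hence $\Gamma^*$ is not discrete, and $\Gamma$ has infinite index in it. By Theorem \ref{margulis}, we may conjugate so that $\Gamma$, $\Gamma_1$ and $\Gamma_2$ are commensurable with $\PSL_2(\ZZ)$. In particular, $s\in\PP^1(\QQ)$. A parabolic element with a non-trivial power in $\PSL_2(\ZZ)$ belongs to $\PSL_2(\QQ)$, and so $\Gamma^*\subset\PSL_2(\QQ)$. Thus $\gamma$ is represented by a rational matrix of determinant one with a rational eigenvector. Its multiplier $\rho$ is the square of one of its eigenvalues, which are rational.
\end{proof}

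\section{Degree bounds and the classification of curves}\label{degrees}

In this section, we prove Theorem \ref{thm:curves}, and we adopt its notation and hypotheses. We may assume that the $a_i$ and $b_i$ are finite, so that Section \ref{five} applies. Let $\Sigma_i$ be the set of points over $(a_i,b_i)$, let $n_i=|\Sigma_i|$, and let $\Sigma=\bigcup_i\Sigma_i$.

\subsection{Equality in the Riemann--Hurwitz formula}

Let $A$ be the zero set of $P(x)$. Since $A\subset\Sigma\cup U$, the Riemann--Hurwitz formula gives
\begin{align}\label{count}
|\Sigma|+|U|\geq|A|\geq3\deg x+2-2g_C\geq3\deg x+|U|.
\end{align}
The same holds for $y$. In particular, $|\Sigma|\geq3$. If $y$ is a M\"obius transformation of $x$, we therefore have alternative (i). From now on, we assume that it is not.

\begin{lem}\label{equality}
The functions $x$ and $y$ have the same degree $d\geq2$, and the following hold.
\begin{itemize}
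\item[(i)] We have $\sum_in_i=3d$ and $|U|=2-2g_C$.
\item[(ii)] The zero sets of $P(x)$ and $Q(y)$ both equal $\Sigma\cup U$, and $x$ and $y$ are unramified outside this set.
\item[(iii)] We have
\begin{align*}
\dv L_1(x,y)=\Sigma-2x^*(\infty)-y^*(\infty),\qquad\dv L_2(x,y)=\Sigma-x^*(\infty)-2y^*(\infty).
\end{align*}
In particular, each point of $\Sigma$ has type $(p,1)$ or $(1,q)$.
\end{itemize}
\end{lem}

\begin{proof}
If $L_1(x,y)=0$, then $y$ is a rational function of $x$ of degree two. Thus $\deg x=1$ and $\deg y=2$, which gives $6\leq|\Sigma|\leq5$. Hence $L_1(x,y)\neq0$ and, by symmetry, $L_2(x,y)\neq0$.

The divisor $\dv L_1(x,y)+2x^*(\infty)+y^*(\infty)$ is effective and contains $\Sigma$. Therefore,
\begin{align*}
3\max\{\deg x,\deg y\}\leq|\Sigma|\leq2\deg x+\deg y.
\end{align*}
So the degrees agree, and equality holds here and throughout \eqref{count}. By symmetry, the same is true for $L_2$ and $y$. This proves all the claims.
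\end{proof}

By (ii), each point of $U$ lies over $(a_i,b_j)$ for two distinct indices $i$ and $j$. We call an index $i$ {\it complete} if no point of $U$ lies over $a_i$ or over $b_i$. Since $|U|\leq2$, at least one index is complete. Moreover, there cannot be exactly one incomplete index.

By (iii), the image of $C$ has $n_i$ smooth branches at $(a_i,b_i)$. Let $\epsilon_i\geq0$ be the sum of $I-1$ over the ordered pairs of distinct branches at this point, where $I$ is their intersection multiplicity. The $\delta$-invariant of the point is then $(n_i^2-n_i+\epsilon_i)/2$. The image has arithmetic genus $(d-1)^2$, and so
\begin{align}\label{genus}
\sum_i(n_i^2+\epsilon_i)\leq2d^2-d+2-2g_C.
\end{align}
Since $\sum_in_i^2\geq9d^2/5$, this implies that
\begin{align}\label{budget}
\sum_i\epsilon_i\leq\frac{d^2}5-d+2.
\end{align}

\begin{lem}\label{special}
If the pairs are in special position, then $d=2$.
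\end{lem}

\begin{proof}
Suppose that a non-zero polynomial of bidegree $(1,1)$ vanishes at the first four pairs. It is not zero on $C$, so $n_1+\cdots+n_4\leq2d$. As $n_5\leq d$, both inequalities are equalities. Hence $\sum_in_i^2\geq2d^2$, and \eqref{genus} gives $d\leq2$.
\end{proof}

\subsection{Pairs in general position}

Throughout this subsection, the pairs are in general position. Let $\alpha_i$, $\beta_i$ and $\mu_i$ be the numbers of points of $\Sigma_i$ at which $x$ is ramified, $y$ is ramified, and neither is ramified. Thus $n_i=\alpha_i+\beta_i+\mu_i$. We put $e_i=d-n_i$.

\begin{lem}\label{types}
For each $i$, the following hold.
\begin{itemize}
\item[(i)] The $\alpha_i$ points have a common type $(p_i,1)$, and the $\beta_i$ points have a common type $(1,q_i)$.
\item[(ii)] We have $\mu_i\leq3$.
\item[(iii)] If $\alpha_i\mu_i\neq0$, then $p_i$ is a square. If $\beta_i\mu_i\neq0$, then $q_i$ is a square. If $\alpha_i\beta_i\neq0$, then $p_iq_i$ is a square.
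\end{itemize}
\end{lem}

\begin{proof}
All the data are defined over a finitely generated field, so we may assume that $k=\CC$. Lemma \ref{equality} (ii) then places us in the setting of Section \ref{etale}, and (iii) follows from Lemma \ref{squares}.

The form $dx/P(x)$ has divisor $3x^*(\infty)-\Sigma-U$, and similarly for $dy/Q(y)$. By Lemma \ref{equality} (iii), the two forms
\begin{align*}
\frac{L_1(x,y)^2}{L_2(x,y)}\,\frac{dx}{P(x)}\qquad\text{and}\qquad\frac{L_2(x,y)^2}{L_1(x,y)}\,\frac{dy}{Q(y)}
\end{align*}
have the same divisor $-U$. Hence $dx/P(x)=\kappa\,(L_2/L_1)^3\,dy/Q(y)$ on $C$ for a constant $\kappa\neq0$. Consider a point of $\Sigma_i$ of type $(p,q)$ whose branch has tangent $(\xi:\eta)$. Comparing residues gives
\begin{align}\label{cube}
\frac pq=\kappa_i\left(\frac{\ell_{2,i}(\xi,\eta)}{\ell_{1,i}(\xi,\eta)}\right)^3,
\end{align}
where $\kappa_i\neq0$ depends only on $i$.

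If $p>1$, the tangent is $(0:1)$, and if $q>1$, it is $(1:0)$. So \eqref{cube} proves (i). For $p=q=1$, equation \eqref{cube} and Lemma \ref{transverse} leave at most three tangents. Now (ii) follows from Lemma \ref{tangents}.
\end{proof}

We record the numerical consequences, omitting the subscript $i$. Counting the fibers of $x$ and $y$, we obtain
\begin{align}\label{fibers}
(p-1)\alpha\leq e,\qquad(q-1)\beta\leq e,
\end{align}
with equality in both if and only if the index is complete. Two branches of type $(p,1)$ meet with multiplicity at least $p$, and similarly for type $(1,q)$. Hence
\begin{align}\label{eps}
\epsilon\geq(p-1)\alpha(\alpha-1)+(q-1)\beta(\beta-1).
\end{align}
Each index is of one of the following two kinds.
\begin{itemize}
\item[(A)] We have $\mu\geq1$. Then $p$ and $q$ are at least four whenever they are defined. Thus $\alpha,\beta\leq e/3$ and $n\leq3+2\lfloor e/3\rfloor$.
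\item[(B)] We have $\mu=0$. Then $\alpha,\beta\leq e$, so that $n\leq2e$, and \eqref{eps} gives $\epsilon\geq n^2/2-n$.
\end{itemize}

\begin{lem}\label{four}
We have $d\leq4$.
\end{lem}

\begin{proof}
We first claim that $\epsilon\geq(n-5)(n+3)/2$ for every index. This is clear for $n\leq5$ and for kind (B). For kind (A) with $n\geq6$, we have $\alpha+\beta\geq n-3$. Then \eqref{eps} gives $\epsilon\geq3(n-3)(n-5)/2$, which suffices. Inserting the claim into \eqref{genus}, and using $\sum_in_i^2\geq9d^2/5$, we obtain
\begin{align*}
7d^2-20d-395\leq0.
\end{align*}
Therefore, $d\leq9$. We exclude the values from $9$ down to $5$ in turn.

Suppose that $d=9$. Some index has $n\geq6$ and $e\leq3$. It must be of kind (B), so $\epsilon\geq12$. This contradicts \eqref{budget}.

Suppose that $d=8$. Then \eqref{budget} gives $\sum_i\epsilon_i<7$. Neither kind allows $n\geq6$, since then $e\leq2$. Hence four indices have $(n,e)=(5,3)$ and one has $(n,e)=(4,4)$. The first four cannot be of kind (B), as that would give $\epsilon>7$. So they have $\mu=3$ and $\alpha=\beta=1$, and \eqref{fibers} shows that they are complete. The last index is then complete as well, that is, $(p-1)\alpha=(q-1)\beta=4$. Since $p\in\{2,3,5\}$ is not a square, we have $\mu=0$ and $\alpha+\beta=4$. This forces $\alpha=\beta=2$ and $p=q=3$. Now \eqref{eps} gives $\epsilon\geq8$, a contradiction.

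Suppose that $d=7$. Some index has $n\geq5$ and $e\leq2$, which neither kind allows.

Suppose that $d=6$. Some index has $n\geq4$ and $e\leq2$. It must be of kind (B), so $\epsilon\geq4$. This contradicts \eqref{budget}.

Finally, suppose that $d=5$. Neither kind allows $n\geq4$, so every index has $(n,e)=(3,2)$. At a complete index, $(p-1)\alpha=(q-1)\beta=2$. Since $p\in\{2,3\}$ is not a square, we have $\mu=0$ and $\alpha+\beta=3$. Then $pq=6$, which contradicts Lemma \ref{types} (iii).
\end{proof}

For the next two degrees, we use the divisors $D_i=x^*(a_i)-y^*(b_i)$ and the functions
\begin{align*}
v_{ij}=\frac{(x-a_i)(y-b_j)}{(x-a_j)(y-b_i)}\qquad(i\neq j).
\end{align*}
We have $\dv v_{ij}=D_i-D_j$. For $l\notin\{i,j\}$, the function $v_{ij}$ takes a single finite non-zero value on $\Sigma_l$.

\begin{lem}\label{notfour}
We have $d\neq4$.
\end{lem}

\begin{proof}
Suppose that $d=4$. By \eqref{genus}, we have $g_C=0$ and, after renumbering, $(n_i)=(2,2,2,3,3)$. The indices $4$ and $5$ must be of kind (A), with $\mu=3$. Hence there is exactly one point of $U$ over each of $a_4,a_5,b_4,b_5$, and it has multiplicity one in that fiber. As $|U|=2$, we can choose a coordinate $t$ on $C$ such that
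\begin{align*}
D_4=(0)-(\infty)=-D_5.
\end{align*}

The indices $i\leq3$ are complete, so they have $\alpha=\beta=1$ and $p=q=3$. Since $v_{45}$ is a constant multiple of $t^2$, we have $\Sigma_i=\{s_i,-s_i\}$ and $D_i=2(s_i)-2(-s_i)$ for three distinct elements $s_1,s_2,s_3$ of $k$. Thus $v_{i4}$ is a constant multiple of $(t-s_i)^2/(t(t+s_i)^2)$. It is constant on the three points of $\Sigma_5$. The monic cubic vanishing on $\Sigma_5$ can therefore be written as
\begin{align*}
t^3+c_2t^2+c_1t+c_0=t(t+s_i)^2-\nu_i(t-s_i)^2
\end{align*}
for some $\nu_i\in k$. Comparing coefficients gives $\nu_i=2s_i-c_2$, and then $c_1=5s_i^2-2c_2s_i$. This quadratic equation cannot hold for three distinct values $s_i$.
\end{proof}

\begin{lem}\label{notthree}
We have $d\neq3$.
\end{lem}

\begin{proof}
Suppose that $d=3$. By \eqref{genus}, we have $g_C=0$ and, after renumbering, $(n_i)=(2,2,2,2,1)$. The index $5$ is incomplete, by \eqref{fibers}. An index $i\leq4$ of kind (B) has $\alpha=\beta=1$ and $p=q=2$, and it is complete. An index $i\leq4$ of kind (A) has $\mu=2$, with one point of $U$ over $a_i$ and the other over $b_i$.

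If two indices $i\leq4$ were of kind (A), the index $5$ would be complete. If none were, it would be the only incomplete index. So there is exactly one, which we take to be $4$. We write
\begin{align*}
U=\{z,z'\},\qquad D_4=(z)-(z'),\qquad\Sigma_4=\{c,c'\},
\end{align*}
and, for $i\leq3$, we write $\Sigma_i=\{s_i,s_i'\}$ with $D_i=(s_i)-(s_i')$.

By Weil reciprocity, $v_{12}(D_4-D_3)=v_{43}(D_1-D_2)$. The right hand side equals $1$, and so does $v_{12}(D_3)$. Hence $v_{12}(z)=v_{12}(z')$. The function $v_{12}$ has degree two, and its covering involution therefore exchanges $z$ with $z'$, $c$ with $c'$, and $s_1$ with $s_2'$. By the same argument, the involution of $v_{13}$ exchanges $z$ with $z'$, $c$ with $c'$, and $s_1$ with $s_3'$. The two involutions agree at four points, so they coincide. This gives $s_2'=s_3'$, a contradiction.
\end{proof}

\subsection{Curves of degree two}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
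By Lemmas \ref{special}, \ref{four}, \ref{notfour} and \ref{notthree}, it remains to treat $d=2$, with the pairs in any position. By \eqref{genus}, we have $g_C=0$ and, after renumbering, $(n_i)=(1,1,1,1,2)$.

The fiber $x^{-1}(a_5)$ is $\Sigma_5$. For $i\leq4$, the fiber $x^{-1}(a_i)$ contains one point of $U$ if $x$ is unramified at the point of $\Sigma_i$, and none otherwise. Since $|U|=2$, the function $x$ is ramified at exactly two of these four points. The same is true of $y$. By Lemma \ref{equality} (iii), the two functions are not ramified at a common point.

Apply M\"obius transformations so that $a_5=b_5=\infty$, and choose a coordinate $t$ on $C$ with $\Sigma_5=\{0,\infty\}$. After scaling $t$ and making affine changes of $x$ and $y$, we have
\begin{align*}
x=t+\frac1t,\qquad y=\frac t\omega+\frac\omega t
\end{align*}
for some $\omega\in k^\times$. The four points above are $\pm1$ and $\pm\omega$, and so $\omega\neq\pm1$.

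The set $U$ consists of the remaining points in the fibers of $x$ through $\pm\omega$, namely $\pm1/\omega$. It also consists of the remaining points in the fibers of $y$ through $\pm1$, namely $\pm\omega^2$. Hence $\omega^3=\pm1$. Changing the signs of $y$ and $\omega$ if necessary, we may assume that $\omega$ is a primitive cube root of unity. The two choices are exchanged by $t\mapsto1/t$.

We have shown that $C$, $x$, $y$ and the set of five pairs are unique, up to an isomorphism of $C$ and M\"obius transformations of $x$ and $y$. On the other hand, $f_0$ and $g_0$ have degree two and different critical points, so they generate $k(u)$. With the pairs \eqref{pairs}, they satisfy our hypotheses, with $U=\{0,\infty\}$. Therefore, alternative (ii) holds.
\end{proof}

\section{Determination of the meromorphic functions}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Propositions \ref{dependent} and \ref{euler}, Theorem \ref{thm:curves} applies to the curve $C$ of Section \ref{tocurves}. A M\"obius transformation over $k$ that sends three points of $\PP^1(\cS)$ into $\PP^1(\cS)$ is defined over $\cS$. Hence the transformations in both alternatives belong to $\PGL_2(\cS)$, and alternative (i) of Theorem \ref{thm:curves} gives alternative (i) of Theorem \ref{thm:small}.

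Consider alternative (ii). Since $\CC(f_0(u),g_0(u))=\CC(u)$, the element $u$ is a rational function of $\sigma^{-1}(f)$ and $\tau^{-1}(g)$ with constant coefficients. So it lies in $K$, and it is a meromorphic function on $\CC$. Let $z$ be a point at which fixed matrices for $\sigma$ and $\tau$ are holomorphic and invertible. If $u(z)$ is $0$ or $\infty$, then $(f_0(u),g_0(u))$ takes the value $(1,-\frac18)$ or $(0,\infty)$ at $z$, and the sharing condition fails at $z$. The zeros and poles of $u$ therefore form a small set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Apply Theorem \ref{thm:small}. Each transformation it provides sends at least three constants to constants, so it belongs to $\PGL_2(\CC)$. In alternative (ii), the sharing condition fails at every zero or pole of $u$, as we have just seen. Hence there are none, and $u=e^h$ for a non-constant entire function $h$.
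\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that alternative (ii) of Theorem \ref{thm:small} holds. The $a_i$ are then the images of constants under $\sigma$, so their cross-ratios are constant. Moreover, $u$ is not small, whereas its zeros and poles form a small set. By Nevanlinna's second main theorem, none of the four sets $\{u=\pm1\}$ and $\{u=\pm3\}$ is small. At almost all points of each of them, one of $f$ and $g$ meets its target with twice the multiplicity of the other. Thus at most one pair is shared with equal multiplicities outside a small set.
\end{proof}

\end{document}
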